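\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Sharp Wong--Zakai theorems for singular SDEs}
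\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polygonal Wong--Zakai approximations, of mesh $1/n$, of nondegenerate Stratonovich SDEs in dimension $d\ge2$. For a Sobolev diffusion coefficient $\sigma$ and a drift in $L^p$, $d<p\le\infty$, we prove strong convergence with no smoothing of $\sigma$ and with the drift mollified at scale $n^{-\gamma}$, for every $0<\gamma<\min\{3/2,p/(2d)\}$. For every $\gamma$ above this threshold the approximations can converge to a wrong limit. Earlier results allowed only logarithmic scales. We also prove convergence in law for all $\alpha$-H\"older coefficients with $\alpha>1/2$, and show that it can fail for $\alpha=1/2$. The exponent $3/2$ comes from a Kakeya type estimate for nearly straight curves.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Stratonovich equation
\begin{equation}\label{sde}
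\dd X_t=b(X_t)\dd t+\sigma(X_t)\circ\dd W_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $d\ge2$, $W$ is a $d$-dimensional $(\F_t)$-Brownian motion, and $\sigma$ is a $d\times d$ matrix with columns $\sigma^k$. When $\sigma$ is weakly differentiable, \eqref{sde} means the It\^o equation with drift $b+c$, where $c=\frac12\sum_k(\sigma^k\cdot\nabla)\sigma^k$. Let $W^n$ be the linear interpolation of $W$ at the times $t_j=j/n$. The \emph{Wong--Zakai approximations} are the random ODEs
\begin{equation}\label{ode}
\dot X^n_t=b^n(X^n_t)+\sigma(X^n_t)\dot W^n_t,\qquad X^n_0=x_0,
\end{equation}
where $b^n$ is a bounded continuous approximation of $b$.

Our $\sigma$ is continuous but not Lipschitz, so \eqref{ode} may have many solutions. We write $X^n$ for an \emph{arbitrary} solution such that $X^n|_{[0,t_j]}$ is $\F_{t_j}$-measurable for each $j$. Such solutions exist by Peano's theorem and measurable selection. We use the locally uniform norms $\|f\|_p=\sup_z\|f\|_{L^p(B(z,1))}$.

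\begin{assumption}\label{ass}
There are $K\ge1$, $p\in(d,\infty]$, $q\in(d,\infty)$ and $\gamma>0$ such that:
\begin{itemize}
\item[$(\mathcal H^\sigma_1)$] $\sigma$ is continuous and $K^{-1}|z|^2\le|\sigma(x)z|^2\le K|z|^2$ for all $x,z\in\R^d$;
\item[$(\mathcal H^\sigma_2)$] $\|\nabla\sigma\|_q\le K$;
\item[$(\mathcal H^b)$] $\|b^n\|_p\le K$, $\|\nabla b^n\|_p\le Kn^\gamma$, and $b^n\to b$ in $L^1_{\rm loc}$.
\end{itemize}
\end{assumption}

Equation \eqref{sde} is then strongly well-posed \cite{XXZZ}. If $\|b\|_p<\infty$, condition $(\mathcal H^b)$ holds for the mollification of $b$ at scale $n^{-\gamma}$. Set
\[
\gamma_*(p):=\min\Big\{\frac32,\frac p{2d}\Big\}.
\]

\begin{theorem}\label{thm:strong}
Let Assumption \ref{ass} hold with $\gamma<\gamma_*(p)$. Then for every $m\in[1,\infty)$,
\begin{equation}\label{conv}
\lim_{n\to\infty}\Big\|\sup_{t\le1}|X^n_t-X_t|\Big\|_{L^m_\omega}=0 .
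\end{equation}
Moreover, if $\bar X^n$ solves \eqref{sde} with drift $b^n$, then
\begin{equation}\label{rate}
\Big\|\sup_{t\le1}|X^n_t-\bar X^n_t|\Big\|_{L^m_\omega}\le Cn^{-\kappa},
\end{equation}
where $C,\kappa>0$ depend only on $m,d,p,q,\gamma,K$.
\end{theorem}

Neither number in the definition of $\gamma_*$ can be increased, even for additive noise.

\begin{theorem}\label{thm:sharp}
Let $\sigma$ be the identity, let $x_0=0$, and let $b^n$ be the mollification of $b$ at scale $n^{-\gamma}$.
\begin{itemize}
\item[(i)] If $\gamma>3/2$, there are open sets $O$ of arbitrarily small measure such that, for $b=\one_Oe_2$, the process $X^n_t$ converges to $W_t+te_2$, which does not solve \eqref{sde}.
\item[(ii)] If $d<p<\infty$ and $\gamma>p/(2d)$, there is $b\in L^p(\R^d)$ such that $X^n$ converges to $0$.
\end{itemize}
Both limits hold uniformly on $[0,1]$, in probability.
\end{theorem}

For convergence in law, much less than one derivative of $\sigma$ is needed. If $\sigma,b\in C^\alpha$ with $\alpha>1/2$, then
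\[
\cL u=\tfrac12\textstyle\sum_k\sigma^k\cdot\nabla(\sigma^k\cdot\nabla u)+b\cdot\nabla u
\]
is a well defined distribution for $u\in C^{1+\alpha}$. A \emph{martingale solution} of \eqref{sde} is the law of a continuous process $(X_t)_{t\ge0}$, started at $x_0$, for which $u(X_t)-\int_0^t\cL u(X_s)\dd s$ is a martingale whenever $u\in C^{1+\alpha}$ and $\cL u\in C^\alpha$. For smooth coefficients this is the usual notion.

\begin{theorem}\label{thm:holder}
\begin{itemize}
\item[(i)] Let $\alpha\in(1/2,1)$, let $\sigma,b\in C^\alpha$, assume $(\mathcal H^\sigma_1)$ and take $b^n=b$. Then \eqref{sde} has a unique martingale solution, and $X^n$ converges to it in law.
\item[(ii)] There is $\sigma\in C^{1/2}$ satisfying $(\mathcal H^\sigma_1)$ such that, with $b^n=0$, no choice of solutions $X^n$ is tight.
\end{itemize}
\end{theorem}

The classical theorem goes back to Wong and Zakai \cite{WZ} and, in several dimensions, to Stroock and Varadhan \cite{SV}. Its standard form assumes $b\in C^1$ and $\sigma\in C^2$ \cite[Chapter VI]{IW}. Scalar Stratonovich equations with continuous $\sigma$ were studied by Mackevi\v cius \cite{Ma}. For drifts in $L^p$, a Wong--Zakai theorem was proved by Ling, Riedel and Scheutzow \cite{LRS} when $\sigma\in C^2$. Galeati and Ling \cite[Section 3.3]{GL} extended it to Sobolev $\sigma$, which they smooth as well. These are the closest results to ours. Both combine a stability estimate with the classical theorem, and Gr\"onwall's lemma then restricts the $C^1$ norm of $b^n$, and the $C^2$ norm of the smoothed $\sigma$, to order $\sqrt{\log n}$.

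It is asked in \cite[Section 1]{LRS} whether the noise really has to be approximated fast enough relative to the drift. Theorems \ref{thm:strong} and \ref{thm:sharp} show that it does, and identify the critical speed. This contrasts with the Euler scheme, which converges for bounded measurable drifts without any smoothing \cite{DGL}. Weak well-posedness for equations with distributional drift, like the limit in Theorem \ref{thm:holder}, is known in closely related settings \cite{ZZ}. The new part of that theorem is the convergence of \eqref{ode} and its threshold.

The exponent $3/2$ has a geometric origin. In one step the solution travels a distance of order $n^{-1/2}$, and a bounded drift turns it by an angle $\delta\approx n^{-1/2}$. We show that curves which stay within angle $\delta$ of a random unit segment cannot concentrate at scales much larger than $\delta^2$ (Proposition \ref{prop:curves}). Below that scale they can be trapped. The critical length is therefore $n^{-1/2}\delta^2=n^{-3/2}$. Proposition \ref{prop:curves} is related to the incidence estimates for well spaced tubes of Guth, Solomon and Wang \cite{GSW}. Its proof iterates over scales the two-point argument behind the X-ray estimate of Drury \cite{Dr} and the bush argument of Bourgain \cite{Bo}.

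\begin{remark}
\begin{itemize}
\item[a)] Suppose that $b,\nabla\sigma\in L^p(\R^d)$, $p<\infty$, and that $b^n$ is the mollification at scale $n^{-\gamma}$. Then \cite[Theorem 1.2]{GL} bounds $\bar X^n-X$ by $C\|b^n-b\|_{W^{-1,p}}\lesssim n^{-\gamma}$. So \eqref{conv} holds at a polynomial rate.
\item[b)] We do not optimise $\kappa$, and the endpoint $\gamma=\gamma_*(p)$ is left open. We treat only polygonal interpolation, while \cite{LRS,GL} allow more general approximations of $W$.
\end{itemize}
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:est} contains preliminaries, a stability estimate and the estimate for nearly straight curves. Section \ref{sec:sob} proves Theorem \ref{thm:strong} and Section \ref{sec:hol} proves Theorem \ref{thm:holder}(i). The counterexamples are in Section \ref{sec:ex}.

\subsection*{Notations and conventions}
Time runs over $[0,1]$ unless stated otherwise. We put
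\[
h=1/n,\qquad\theta=\sqrt h,\qquad k_n(t)=\lfloor nt\rfloor/n,\qquad\xi_j=\theta^{-1}(W_{t_{j+1}}-W_{t_j}).
\]
The relation $A\lesssim B$ means $A\le CB$ with $C$ depending only on the fixed parameters. The relation $A\lessapprox B$ means that $A\le C_\iota n^\iota B$ for every $\iota>0$.

We fix a smooth probability density $\rho$ supported in the unit ball and write $f_r=f*r^{-d}\rho(\cdot/r)$. We also set
\[
f^{[r]}(x)=\sup_{|y-x|\le r}|f(y)|,\quad
\av f_r(x)=\Big(\fint_{B(x,r)}|f|^q\Big)^{1/q},\quad
\cM f(x)=\sup_{0<r\le1}\fint_{B(x,r)}|f| .
\]
For $F$ on $\R^d\times\R^d$, $F^{[r,w]}(x,v)$ is the supremum of $|F(x',v')|$ over $|x'-x|\le r$, $|v'-v|\le w$. For noninteger $s$, $C^s$ is the H\"older--Besov space $B^s_{\infty,\infty}$, so its elements are bounded when $s>0$. Finally $B_R=B(0,R)$, and $P^S_tf(x)=\E f(x+SW_t)$ for a matrix $S$.

\section{Stability and occupation estimates}\label{sec:est}
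\subsection{Preliminaries}
The operator $\cM$ is bounded for $\|\cdot\|_p$ when $p>1$. For $r,r'\le1$, Fubini's theorem and a covering argument give
\begin{equation}\label{cover}
\|\av f_r\|_q\lesssim\|f\|_q,\qquad\|f^{[r']}\|_q\lesssim(1+r'/r)^{d/q}\|f^{[r]}\|_q .
\end{equation}
Morrey's inequality reads
\begin{equation}\label{morrey}
|f(y)-f(y')|\lesssim|y-y'|^{1-d/q}\,r^{d/q}\av{\nabla f}_r(x)\qquad\text{for }y,y'\in\overline{B(x,r)}.
\end{equation}

We recall the following from \cite[Theorem 1.1]{XXZZ} and Khasminskii's lemma. If $\sigma$ satisfies $(\mathcal H^\sigma_1)$, $(\mathcal H^\sigma_2)$ and $\|\beta\|_q<\infty$, then
\begin{equation}\label{ito}
\dd\bar X_t=\beta(\bar X_t)\dd t+\sigma(\bar X_t)\dd W_t,\qquad\bar X_0=x_0,
\end{equation}
has a unique strong solution, and
\begin{equation}\label{khas}
\E\exp\int_0^1|f(\bar X_t)|\dd t\le C\big(d,q,K,\|\beta\|_q,\|f\|_{q/2}\big).
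\end{equation}
We will compare $\bar X$ with It\^o processes
\begin{equation}\label{Y}
Y_t=x_0+\int_0^tD_s\dd s+\int_0^tS_s\dd W_s,\qquad V:=1+\E\int_0^1|D_s|\dd s<\infty,
\end{equation}
where $S_s$ obeys the bounds in $(\mathcal H^\sigma_1)$. The next lemma is a form of Krylov's estimate \cite[Chapter 2]{Kr1}. We include a proof because the dependence on $V$ matters.

\begin{lemma}\label{lem:krylov}
For every Borel $f$ we have $\E\int_0^1|f(Y_t)|\dd t\lesssim V\|f\|_d$.
\end{lemma}
\begin{proof}
It suffices to treat continuous, compactly supported $f\ge0$. By a partition of unity, write $f=\sum_zf^z$, where $0\le f^z\le f$ and the $f^z$ are supported in boundedly overlapping unit balls $B(z,1)$.

Transport the normalised density $(f^z)^d$ to the uniform law on a ball. By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Vi}, there is a convex $\varphi^z$ with $\varphi^z(z)=0$ and $|\nabla\varphi^z|\lesssim\|f\|_d$ whose Alexandrov Hessian has determinant at least $(f^z)^d$ a.e. By the arithmetic--geometric mean inequality, $A:D^2\varphi^z\ge K^{-1}f^z$ as measures, for each symmetric matrix $A\ge K^{-1}I$.

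Let $\chi^z\ge0$ be translates of a cutoff function, with $\chi^z=1$ on $B(z,2)$. For $r\le1$ put $u=\sum_z\chi^z\varphi^z_r$. Then $\|u\|_{C^1}\lesssim\|f\|_d$, and $A:D^2u\ge K^{-1}f_r-C\|f\|_d$ for all such $A$. Apply It\^o's formula to $u(Y)$ and let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:lag}
Let $1\le N\le n$, and let $\zeta_j$ be $\F_{t_{j+1}}$-measurable with $\E|\zeta_j|^2\le\Lambda^2$. Then
\[
\E\max_{k\le n}\Big|h\sum_{N\le j<k}\big(\zeta_j-\E[\zeta_j|\F_{t_{j-N}}]\big)\Big|\lesssim\Lambda\sqrt{Nh}.
\]
\end{lemma}
\begin{proof}
Each residue class of $j$ modulo $N+1$ gives a martingale with $O(n/N)$ increments. Apply Doob's inequality to each class and sum.
\end{proof}

\subsection{A general stability estimate}
The following estimate follows the strategy of \cite[Section 2.2]{GL}, which combines Zvonkin's transform with a one-sided maximal inequality. Here the drift of $Y$ needs to be close to $\beta$ only after integration in time.

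\begin{proposition}\label{prop:stab}
Let $\bar X$ and $Y$ be as in \eqref{ito} and \eqref{Y}. Let $0<\ell\le\eta\le1$, put $\Theta_t=\int_0^t(D_s-\beta_\ell(Y_s))\dd s$, and suppose that
\[
\E\sup_t|\Theta_t|+\E\sup_t|S_t-\sigma(Y_t)|\le\eta .
\]
Then $\E[1\wedge\sup_t|\bar X_t-Y_t|]\le CV\eta^{\kappa_0}$, where $\kappa_0=\kappa_0(d,q)>0$ and $C=C(d,q,K,\|\beta\|_q)$.
\end{proposition}
\begin{proof}
Write $a=\sigma\sigma^*$ and, in this proof only, $\alpha=1-d/q$.

\emph{Step 1: the transform.} For large $\lambda$, the equation $\lambda u-\frac12a:D^2u=f$ is solvable with
\[
\lambda\|u\|_q+\lambda^{1/2}\|\nabla u\|_q+\|D^2u\|_q\lesssim\|f\|_q .
\]
For global $L^q$ norms this is classical \cite{Kr2}. The local version follows by applying it to cutoffs of $u$ and absorbing the commutators. In particular $\|\nabla u\|_\infty\lesssim\lambda^{-\alpha/2}\|f\|_q$. By the contraction principle, for a fixed large $\lambda$ there is a vector field $u$ such that $\Phi=\mathrm{id}+u$ satisfies
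\[
\tfrac12a:D^2u+\nabla\Phi\,\beta=\lambda u,\qquad\|\nabla u\|_\infty\le\tfrac12,\qquad\|u\|_{C^{1+\alpha}}+\|D^2u\|_q\lesssim1 .
\]
With $\Sigma=\nabla\Phi\,\sigma$, the It\^o--Krylov formula gives $\dd\Phi(\bar X)=\lambda u(\bar X)\dd t+\Sigma(\bar X)\dd W$. Define $Z$ by
\[
\Phi(Y_t)=\Phi(x_0)+\int_0^t\lambda u(Y_s)\dd s+\int_0^t\Sigma(Y_s)\dd W_s+Z_t .
\]

\emph{Step 2: $Z$ is small.} Let $\Psi=\mathrm{id}+u_\ell$ and $f=\frac12a:D^2u_\ell+\nabla\Psi\,\beta_\ell-\lambda u$. Mollifying the equation for $u$ and using $a,\nabla u\in C^\alpha$, we get $|f|\lesssim\ell^\alpha(1+|D^2u|_\ell+|\beta|_\ell)$. It\^o's formula for $\Psi(Y)$ yields
\begin{align*}
Z_t={}&(u-u_\ell)(Y_t)-(u-u_\ell)(x_0)+\int_0^t\Big[f(Y)+\tfrac12(SS^*-a(Y)):D^2u_\ell(Y)\Big]\dd s\\
&+\int_0^t[\nabla\Psi(Y)S-\Sigma(Y)]\dd W+\int_0^t\nabla\Psi(Y)\dd\Theta .
\end{align*}
Put $\Lambda=\eta^{-\alpha^2/18}$. By Lemma \ref{lem:krylov} and the inequalities of Markov, Doob and Kolmogorov, the following hold outside an event of probability $\lesssim V/\Lambda$:
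\begin{itemize}
\item $\sup|\Theta|+\sup|S-\sigma(Y)|\le\Lambda\eta$;
\item $\int_0^1\big(|D|+(|\beta|_\ell)^{q/d}(Y)+|D^2u|_\ell(Y)\big)\dd s\le\Lambda$;
\item the $C^{1/3}$ norm of $\int S\dd W$ is at most $\Lambda$;
\item the stochastic integral in $Z$ is bounded by $\Lambda\eta^{\alpha/2}$.
\end{itemize}
Then $\Theta$ has total variation $\lesssim\Lambda$. Since $Y=x_0+\Theta+\int\beta_\ell(Y)\dd s+\int S\dd W$, we also have $|Y_t-Y_s|\lesssim\Lambda\eta^{\alpha/6}$ for $|t-s|\le\eta^{1/2}$. Freezing the integrand on intervals of length $\eta^{1/2}$ gives
\[
\Big|\int_0^t\nabla\Psi(Y)\dd\Theta\Big|\lesssim\Lambda\eta^{1/2}+\Lambda(\Lambda\eta^{\alpha/6})^\alpha\lesssim\Lambda^{-1}.
\]
The other terms of $Z$ obey the same bound. Thus $\sup|Z|\le z_0:=C/\Lambda$ outside that event.

\emph{Step 3: comparison.} Fix $q_1\in(d,q)$. Morrey's inequality on $B(x,|x-y|)$ and the boundedness of $\Sigma$ give
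\[
|\Sigma(x)-\Sigma(y)|\le g(x)|x-y|,\qquad g=C+C(\cM|\nabla\Sigma|^{q_1})^{1/q_1},\qquad\|g\|_q\lesssim1 .
\]
Let $\Xi=\Phi(\bar X)-\Phi(Y)+Z$, so that $|\bar X-Y|\le2(|\Xi|+|Z|)$. By It\^o's formula, for $C'$ large the process
\[
(|\Xi_t|^2+z_0^2)\exp\Big(-C'\int_0^t(1+g^2(\bar X_s))\dd s\Big),
\]
stopped when $|Z|$ exceeds $z_0$, is a nonnegative supermartingale. It exceeds $z_0$ with probability at most $z_0$. By \eqref{khas}, the exponential factor falls below $z_0^{1/2}$ with probability $\lesssim z_0^{1/2}$. Outside all these events $\sup|\Xi|\le z_0^{1/4}$. The claim follows with $\kappa_0=\alpha^2/72$.
\end{proof}

\subsection{An estimate for nearly straight curves}
In the next result the path $y$ may depend on $(z,v)$ in any way.

\begin{proposition}\label{prop:curves}
Let $z,v$ be random vectors in $\R^d$ with joint density bounded by $K_1$, and let $y:[0,1]\to\R^d$ be a random absolutely continuous path. For $\delta\in(0,1]$, let $\mathcal G$ be the random set of times $s$ such that
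\[
|y_0-z|\le\delta\quad\text{and}\quad\int_I|\dot y-v|\le\delta|I|\ \text{ for every interval $I\subset[0,1]$ containing $s$}.
\]
Then for all $q\in(d,\infty)$, $\iota>0$, $w\in[\delta,1]$ and Borel $F\ge0$,
\begin{equation}\label{kakeya}
\E\int_{\mathcal G}F(y_s,v)\dd s\le C(d,q,\iota,K_1)\,\delta^{-\iota}\,\big\|F^{[\delta^2/w,\,w]}\big\|_{L^q(\R^{2d})}.
\end{equation}
\end{proposition}
\begin{proof}
Fix a large integer $L$ and let $M=\lfloor\delta^{-1/L}\rfloor$, so that $\delta\le M^{-L}$. We may assume $M\ge2$: otherwise $\delta\ge2^{-L}$, and the norm in \eqref{kakeya} controls $\sup F$.

For integers $0\le k\le i$, an \emph{$(i,k)$-cell} is a product $Q=Q_1\times Q_2$ of $M$-adic cubes of $\R^d$ with sides $M^{-i}$ and $M^{-k}$. For an $M$-adic interval $I\subset[0,1]$ with left endpoint $s_I$, let $E_I$ be the event that $|y_0-z|\le\delta$ and $\int_J|\dot y-v|\le\delta|J|$ for all $M$-adic $J$ with $I\subset J\subset[0,1]$. When $|I|=M^{k-i}$, let $f_I^{i,k}$ be the function equal to
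\[
|Q|^{-1}\PP\big(E_I,\ (y_{s_I},v)\in Q\big)
\]
on each $(i,k)$-cell $Q$. With $q'=q/(q-1)$, set
\[
\cN(i,k)=\Big(\sum_{|I|=M^{k-i}}|I|\,\|f_I^{i,k}\|_{L^{q'}}^{q'}\Big)^{1/q'}.
\]
Each $f_I^{i,k}$ has integral at most $1$ and is bounded by $M^{(i+k)d}$. If $i=k\le L$, then it is bounded by a constant, since $|y_0-z|\le M^{-k}$ on $E_I$. Hence
\begin{equation}\label{ends}
\cN(i,k)\le M^{i+k},\qquad\cN(k,k)\lesssim1\quad\text{for }k\le L.
\end{equation}

\emph{Step 1: a recursive inequality.} We claim that for $k<\min\{i,L\}$,
\begin{equation}\label{rec}
\cN(i,k)\le C(d,q)\,\cN(i-1,k)^{1/2}\,\cN(i,k+1)^{1/2}.
\end{equation}
By duality there are $F_I\ge0$, constant on $(i,k)$-cells, such that
\[
\sum_I|I|\,\|F_I\|_{L^q}^q=1,\qquad\cN(i,k)=\sum_I|I|\,\E[\one_{E_I}F_I(y_{s_I},v)].
\]
Let $r=M^{-i}$. For $u\in\R^d$, let $\bar u$ be the centre of the $M$-adic cube of side $M^{-k}$ containing $u$. For $s\in I$ put
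\[
g_s(x,u)=\sup_{|x'-x|\le4dr}F_I\big(x'-(s-s_I)\bar u,\,u\big).
\]
This depends on $u$ only through $\bar u$, and $\|g_s\|_{L^q}\lesssim\|F_I\|_{L^q}$.

Let $J$ be the parent of $I$. Then $|J|=M^{k+1}r$, so $\delta|J|\le r$. Suppose that $E_I$ holds and that $(x,u)$ lies in the same $(i,k+1)$-cell as $(y_{s_J},v)$. Each of the vectors
\[
y_{s_I}-y_{s_J}-(s_I-s_J)v,\qquad y_{s_J}-x,\qquad(s_I-s_J)(v-u),\qquad(s-s_I)(\bar u-u)
\]
has length at most $dr$. Adding them shows that $F_I(y_{s_I},v)\le g_s(x+(s-s_J)u,u)$ for all $s\in I$. Since $E_I\subset E_J$, we obtain
\begin{equation}\label{dual}
\cN(i,k)\le\sum_J|J|\int H_Jf_J^{i,k+1},\qquad H_J(x,u):=\fint_Jg_s(x+(s-s_J)u,u)\dd s .
\end{equation}

Fix $J$ and an $(i-1,k)$-cell $Q=Q_1\times Q_2$. Its volume is $(Mr)^{2d}|J|^{-d}$. For $s\in J$, the set $P_s=Q_1+(s-s_J)Q_2$ is a cube with side between $Mr$ and $2Mr$. With any $u\in Q_2$, put
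\[
m_s^q=\fint_{P_s}g_s(x,u)^q\dd x,\qquad m_{J,Q}^q=\fint_Jm_s^q\dd s .
\]
For fixed $s$ and $Q_2$ the cubes $P_s$ have bounded overlap as $Q_1$ varies. Therefore
\begin{equation}\label{msum}
\sum_{J,Q}|J||Q|\,m_{J,Q}^q\lesssim1 .
\end{equation}
For $s\ne s'$, the map $(x,u)\mapsto(x+(s-s_J)u,\,x+(s'-s_J)u)$ sends $Q$ injectively into $P_s\times P_{s'}$ and has Jacobian $|s-s'|^d$. Expand $H_J^2$ as a double integral and use Minkowski's inequality in $L^q(Q)$. This gives
\[
\Big(\fint_QH_J^{2q}\Big)^{1/q}\lesssim\fint_J\fint_J\Big(\frac{|J|}{|s-s'|}\Big)^{d/q}m_sm_{s'}\dd s\dd s'\lesssim\fint_Jm_s^2\dd s\le m_{J,Q}^2,
\]
where we used $q>d\ge2$. Writing $f=f_J^{i,k+1}$, we deduce that
\[
\fint_QH_Jf\le\Big(\fint_Qf\Big)^{1/2}\Big(\fint_QH_J^2f\Big)^{1/2}\lesssim m_{J,Q}\Big(\fint_Qf\Big)^{1/2}\Big(\fint_Qf^{q'}\Big)^{1/(2q')}.
\]
Here $\fint_Qf$ is the value of $f_J^{i-1,k}$ on $Q$. Multiply by $|J||Q|$, sum, and apply H\"older's inequality with exponents $q,2q',2q'$. By \eqref{dual} and \eqref{msum} this proves \eqref{rec}.

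\emph{Step 2: iteration.} Let $L'=L-L^{2/3}$, and let $k_0\le i_0$ with $i_0+k_0\le2L'$. Start a random walk at $(i_0,k_0)$ which moves from $(i,k)$ to $(i-1,k)$ or to $(i,k+1)$ with equal probabilities. It reaches the diagonal after $i_0-k_0\le2L$ steps. At that time $k$ has mean $(i_0+k_0)/2\le L'$ and variance at most $L/2$. By Chebyshev's inequality, the walk reaches $k=L$ by then with probability at most $L^{-1/3}$.

Stop the walk when $k=i$ or $k=L$, and iterate \eqref{rec} along it. By \eqref{ends}, the terminal value of $\cN$ is bounded in the first case and is at most $M^{3L}\le\delta^{-3}$ in the second. Hence
\begin{equation}\label{Nbound}
\cN(i_0,k_0)\le C_L\,\delta^{-3L^{-1/3}}.
\end{equation}

\emph{Step 3: conclusion.} Write $w=\delta^a$ with $a\in[0,1]$. Take $k_0=\lfloor aL'\rfloor$ and $i_0=\lfloor(2-a)L'\rfloor$. The ratios $M^{-i_0}/(\delta^2/w)$ and $M^{-k_0}/w$ lie between $1$ and $C_L\delta^{-3L^{-1/3}}$. By covering, the function $\tilde F=F^{[3dM^{-i_0},\,dM^{-k_0}]}$ satisfies
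\[
\|\tilde F\|_{L^q}\le C_L\,\delta^{-6L^{-1/3}}\|F^{[\delta^2/w,w]}\|_{L^q}.
\]
Let $|I|=M^{k_0-i_0}$ and $s\in\mathcal G\cap I$. Then $E_I$ holds and $|y_s-y_{s_I}-(s-s_I)v|\le M^{-i_0}$. So $F(y_s,v)\le\tilde F(x+(s-s_I)u,u)$ for every $(x,u)$ in the $(i_0,k_0)$-cell of $(y_{s_I},v)$. Shears preserve volume, so by H\"older's inequality the left side of \eqref{kakeya} is at most $\|\tilde F\|_{L^q}\,\cN(i_0,k_0)$. Use \eqref{Nbound} and choose $L$ with $9L^{-1/3}\le\iota$.
\end{proof}

\section{Wong--Zakai theorems}
\subsection{Sobolev diffusion and singular drift}\label{sec:sob}
Assumption \ref{ass} persists, with another $K$, if we decrease $p$ or $q$ or increase $\gamma$. So we may suppose that $p\le3d$ and $1/2<\gamma<p/(2d)$. Then $p-(2\gamma-1)d>d$. After decreasing $q$ we can fix $\mu>1$ with
\begin{equation}\label{mu}
\mu d<q,\qquad\mu q\le p-(2\gamma-1)d .
\end{equation}
In particular $q<p$. Put $\eps=n^{-\gamma}$ and $\nu=\min\{1-d/q,\,1-2\gamma d/p\}>0$, so that $\sigma\in C^\nu$. We take $n$ large. Until the final proof of this subsection we write $b,X$ for $b^n,X^n$.

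By Morrey's inequality, $b^{[\eps]}(x)^p\lesssim\fint_{B(x,\eps)}(|b|^p+\eps^p|\nabla b|^p)$. Since $(\cM b)^{[\eps]}\le\cM(b^{[\eps]})$, it follows that
\begin{equation}\label{Mb}
\|(\cM b)^{[\eps]}\|_p\lesssim1,\qquad|b|\le\cM b\lesssim\eps^{-d/p}\le\theta^{\nu-1}.
\end{equation}
Set $\Delta_t=b(X_t)+[\sigma(X_t)-\sigma(X_{k_n(t)})]\dot W^n_t$. Then
\begin{equation}\label{decomp}
X_t=x_0+\int_0^t\Delta_s\dd s+\int_0^t\sigma(X_{k_n(s)})\dd W^n_s .
\end{equation}
Delaying $\Delta$ by one step gives an It\^o process of the form \eqref{Y}:
\[
Y_t=x_0+\int_0^{(t-h)^+}\Delta_s\dd s+\int_0^t\sigma(X_{k_n(s)})\dd W_s .
\]

Let $\Omega_n$ be the event that $|W_t-W_{k_n(t)}|\le\theta\log n$ for all $t\le1$. The probability of $\Omega_n^c$ decays faster than any power of $n$, while the random variables below have moments bounded by powers of $n$. We therefore discard $\Omega_n^c$ in expectations without comment. If $R=C_0\log n$ with $C_0$ large, then on $\Omega_n$
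\[
|\dot X_t|\le R/\theta,\qquad\|\sigma\|_\infty|\xi_j|\le R,\qquad|Y_t-X_{k_n(t)}|\le R\theta .
\]

For $t\in[t_j,t_{j+1})$ and $j\ge1$, let $v_t=\sigma(X_{t_{j-1}})\xi_j$. Define
\[
G=C_1R^2\av{\nabla\sigma}_{R\theta},\qquad\phi_t=\cM b(X_t)+G(X_{k_n(t)}),\qquad\phi^*_t=\sup_{t\in I\subset[0,1]}\fint_I\phi,
\]
where the supremum is over intervals. If $C_1$ is large, \eqref{morrey} shows that on $\Omega_n$
\begin{equation}\label{dev}
|\Delta_t|\le\phi_t,\qquad|\dot X_t-\theta^{-1}v_t|\le\phi_t .
\end{equation}
We also have the deterministic bound $\phi\lessapprox\theta^{\nu-1}$, so $\phi\le1/(4\theta)$ for large $n$. The quantity to be controlled is
\[
U=1+\E\int_0^1\phi_t^\mu\dd t<\infty .
\]
By \eqref{dev}, the constant $V$ of the process $Y$ satisfies $V\lesssim U$.

\begin{lemma}\label{lem:occ}
\begin{itemize}
\item[(i)] If $R\theta\le r\le1/2$, then $\E\,h\sum_{j<n}\av f_r(X_{t_j})^{q/d}\lesssim U\|f\|_q^{q/d}$.
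\item[(ii)] Let $A\ge1$ and $\delta=2\theta A\le w\le1$. For Borel $F\ge0$ on $\R^{2d}$ put
\[
F^\sharp(x)=\|F^{[\theta\delta^2/w,\,w]}(x,\cdot)\|_{L^q(B_{2R})}.
\]
Then
\[
\E\,\one_{\Omega_n}\int_h^1F(X_t,v_t)\one_{\{\phi^*_t\le A\}}\dd t\lessapprox U^{d/q}\|F^\sharp\|_q .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) On $\Omega_n$ we have $\av f_r(X_{k_n(t)})\lesssim\av f_{2r}(Y_t)$, and always $\av f_r\lesssim\theta^{-1}\|f\|_q$. Apply Lemma \ref{lem:krylov} to $\av f_{2r}^{q/d}$ and use \eqref{cover}.

(ii) Fix $j\ge1$, condition on $\F_{t_{j-1}}$ and put
\[
x=X_{t_{j-1}},\qquad y_s=\theta^{-1}(X_{t_j+sh}-x),\qquad z=\sigma(x)\xi_{j-1},\qquad v=\sigma(x)\xi_j .
\]
The conditional density of $(z,v)$ is bounded in terms of $d$ and $K$. On $\Omega_n$, \eqref{decomp} and \eqref{dev} give
\[
|y_0-z|\le\theta^{-1}\int_{t_{j-1}}^{t_j}\phi,\qquad|\dot y_s-v|\le\theta\phi_{t_j+sh},\qquad|y_s|\le2R,\qquad|v|\le R .
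\]
So $\phi^*_{t_j+sh}\le A$ implies $s\in\mathcal G$. Apply Proposition \ref{prop:curves} to $F(x+\theta y,v)\one_{\{|y|\le2R,\,|v|\le R\}}$. The conditional contribution of $[t_j,t_{j+1}]$ is then $\lessapprox h\av{F^\sharp}_{3R\theta}(x)$. Sum over $j$, and use (i) with Jensen's inequality.
\end{proof}

The threshold $\gamma_*$ enters in the next estimate.

\begin{proposition}\label{prop:U}
We have $U\lessapprox1$, and hence $\E\int_0^1(\phi^*_t)^\mu\dd t\lessapprox1$.
\end{proposition}
\begin{proof}
By the maximal inequality in $L^\mu(0,1)$, there is $c_0>0$ with $\int(c_0\phi^*)^\mu\le\frac12\int\phi^\mu$. Thus $\int\phi^\mu\le2\int\phi^\mu\one_{\{\phi>c_0\phi^*\}}$.

Consider a time at which $\phi_t>c_0\phi_t^*$ and $A/2<\phi_t^*\le A$. Either $\phi_t\le2G(X_{k_n(t)})$, or $X_t$ belongs to $O_A=\{\cM b>c_0A/4\}$. Since $\phi\le\phi^*$ a.e., we obtain
\[
\int_0^1\phi^\mu\lesssim1+\int_0^1G(X_{k_n(t)})^\mu\dd t+\sum_AA^\mu\int_0^1\one_{O_A}(X_t)\one_{\{\phi^*_t\le A\}}\dd t,
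\]
where $A$ runs over the powers of two in $[2,1/(2\theta)]$. By Lemma \ref{lem:occ}(i), the term with $G$ has mean $\lessapprox U^{\mu d/q}$. By \eqref{mu} we have $\mu^2<3$, so the interval $[0,h]$ contributes $\lesssim h\theta^{-\mu}\le1$ to the sum.

For the rest we use Lemma \ref{lem:occ}(ii) with $w=1$ and $F(x,v)=\one_{O_A}(x)$. By \eqref{Mb} and Chebyshev's inequality, $\|\one_{O_A}^{[\eps]}\|_q^q\lesssim A^{-p}$. Since $\gamma<3/2$ and $\theta\le1/A$,
\[
\theta\delta^2/\eps=4\theta^{3-2\gamma}A^2\le4A^{2\gamma-1}.
\]
Hence \eqref{cover} and \eqref{mu} give
\[
A^{\mu q}\|F^\sharp\|_q^q\lessapprox A^{\mu q-p+(2\gamma-1)d}\le1 .
\]
There are $O(\log n)$ values of $A$. Therefore $U\lessapprox U^{\mu d/q}$. Since $U<\infty$ and $\mu d<q$, the claim follows.
\end{proof}

We now identify the drift of $Y$. Let $N=\lceil n^{\kappa_1}\rceil$, where $\kappa_1>0$ is so small that, for large $n$,
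\begin{equation}\label{N}
N^7\le\min\{\eps\theta^{-3},\,\theta^{-\nu^2}\}.
\end{equation}
This is possible because $\gamma<3/2$. Put $\ell=\theta/N$. The oscillations of $b$ below scale $\ell$ are removed by velocity averaging, in the spirit of \cite{GLPS}.

\begin{lemma}\label{lem:high}
There is $c_1>0$ such that $\E\sup_t|\int_0^t(b-b_\ell)(X_s)\dd s|\lessapprox N^{-c_1}$.
\end{lemma}
\begin{proof}
Call $t$ \emph{bad} if $t\le h$, or $\phi^*_t>N$, or $t-k_n(t)>h(1-N^{-1/2})$. By Proposition \ref{prop:U}, the set $\mathcal B$ of bad times has mean measure $\lessapprox N^{-1/2}$. By H\"older's inequality,
\begin{equation}\label{bad}
\E\int_{\mathcal B}\phi_t^*\dd t\lessapprox N^{-(\mu-1)/(2\mu)}.
\end{equation}
Choose $r_0=2^{-i}\ell$ in $(\eps/(2N),\eps/N]$, and write
\[
b-b_\ell=(b-b_{r_0})+\sum_r(b_{r/2}-b_r),\qquad r=2r_0,4r_0,\dots,\ell .
\]
There are $O(\log n)$ terms, so it suffices to treat each one. We use Lemma \ref{lem:occ}(ii) with $A=N$ and $w=N^{-2}$. By \eqref{N}, $\delta\le w$ and $\theta\delta^2/w=4\theta^3N^4\le r_0/N$.

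For the first term, \eqref{morrey} gives $\|(b-b_{r_0})^{[r_0]}\|_q\lesssim r_0\|\nabla b\|_q\lesssim N^{-1}$. So the good times contribute $\lessapprox N^{-1}$. The bad times are covered by \eqref{bad}, since $|b-b_{r_0}|\lesssim\cM b$.

Now let $g=b_{r/2}-b_r$. Then
\begin{equation}\label{gbound}
|g|+r(\nabla g)^{[2r]}\lesssim\cM b .
\end{equation}
Let $\tau=\sqrt N\,r/\theta\le N^{-1/2}$, and define $\cA f(x,v)=\fint_0^\tau f(x+\theta sv)\dd s$. In the time integral we replace $g(X_t)$ by its sliding average $\bar g_t=\fint_0^\tau g(X_{t+sh})\dd s$, taking the integrand to be zero after time $1$. This costs $O(h\|g\|_\infty)=O(\theta)$. Since $|\bar g_t|\lesssim\phi_t^*$, the bad times are again covered by \eqref{bad}.

If $t$ is good and $s\le\tau$, then on $\Omega_n$, by \eqref{dev},
\[
|X_{t+sh}-X_t-\theta sv_t|\le\tau hN\le r/N .
\]
So \eqref{gbound} gives $|\bar g_t|\le F(X_t,v_t)+CN^{-1}\phi^*_t$ with $F=|\cA g|$. It also gives
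\[
F^{[r/N,\,N^{-2}]}\le|\cA g|+CN^{-1}\cA(\cM b).
\]
The last term contributes $\lessapprox N^{-1}$ to $\|F^\sharp\|_q$.

To estimate $\cA g$, let $f\in L^2(\R^d)$. By Plancherel's theorem,
\begin{align*}
\|\cA(f_{r/2}-f_r)\|_{L^2(\R^d\times B_{2R})}^2
&\lesssim\int|\hat f(k)|^2(1\wedge r|k|)^2\int_{B_{2R}}\big(1\wedge|\theta\tau v\cdot k|^{-2}\big)\dd v\dd k\\
&\lesssim R^{d-1}\frac r{\theta\tau}\|f\|_{L^2}^2=R^{d-1}N^{-1/2}\|f\|_{L^2}^2 .
\end{align*}
The same operator is bounded on $L^\infty$, so by interpolation its $L^q$ norm is $\lessapprox N^{-1/(2q)}$. Its value at $(x,v)$ depends only on $f$ in $B(x,1)$, so this bound also holds for the local norms. Thus $\|F^\sharp\|_q\lessapprox N^{-1/(2q)}$. Lemma \ref{lem:occ}(ii) and Proposition \ref{prop:U} complete the proof.
\end{proof}

\begin{lemma}\label{lem:low}
With $\beta=b+c$, we have
\[
\E\sup_t\Big|\int_0^t\Big(b_\ell(X_s)+[\sigma(X_s)-\sigma(X_{k_n(s)})]\dot W^n_s-\beta_\theta(Y_s)\Big)\dd s\Big|\lessapprox N^{-1/2}.
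\]
\end{lemma}
\begin{proof}
On $\Omega_n$ the integrand is $\lessapprox\theta^{\nu-1}$. So we may ignore the first $N$ steps and the last incomplete step. For $j\ge N$, let $\zeta_j$ be the average of the integrand over $[t_j,t_{j+1}]$. Put $x=X_{t_{j-N}}$ and $S=\sigma(x)$. Let $\tilde\zeta_j$ be the same average with $X,Y$ replaced by
\[
\tilde X_t=x+S(W^n_t-W_{t_{j-N}}),\qquad\tilde Y_t=x+S(W_t-W_{t_{j-N}}).
\]
On $\Omega_n$, for $t\in[t_j,t_{j+1}]$, all four processes are within distance $2NR\theta$ of $x$. From $|\Delta|\lessapprox\theta^{\nu-1}$ and $\sigma\in C^\nu$ we get
\[
|X_t-\tilde X_t|+|Y_t-\tilde Y_t|\lessapprox N^2\theta^{1+\nu}.
\]
Let $f=|b|+|\nabla\sigma|$ and $\Gamma=\av f_{3NR\theta}(x)$. On $B(x,2NR\theta)$, H\"older's inequality gives $|\nabla b_\ell|+|\nabla\beta_\theta|\lessapprox N^3\theta^{-1}\Gamma$. Using \eqref{morrey} for $\sigma$ and then \eqref{N}, we obtain
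\[
|\zeta_j-\tilde\zeta_j|\lessapprox N^5\theta^{\nu^2}\Gamma\le N^{-2}\Gamma .
\]
By Lemma \ref{lem:occ}(i) and Proposition \ref{prop:U}, we may therefore replace $\zeta_j$ by $\tilde\zeta_j$. Since $\E|\tilde\zeta_j|^2\lesssim\theta^{2\nu-2}$, Lemma \ref{lem:lag} lets us replace $\tilde\zeta_j$ by $\E[\tilde\zeta_j|\F_{t_{j-N}}]$, at a cost $\lesssim\sqrt N\theta^\nu\le N^{-1}$.

Let $c^S=\frac12\sum_k(S^k\cdot\nabla)\sigma^k$. Gaussian integration by parts in $\xi_j$ gives
\[
\E[\tilde\zeta_j|\F_{t_{j-N}}]=\int_0^1\Big[P^S_{(N+s^2)h}(b_\ell+2s\,c^S)-P^S_{(N+s)h}\beta_\theta\Big](x)\dd s .
\]
For $t\in[Nh,(N+1)h]$ and $|y|\le\theta$, the kernel $p_t$ of $P^S_t$ satisfies $|p_t(\cdot-y)-p_{Nh}|\lesssim N^{-1/2}p_{4Nh}$. Up to an error $O(N^{-1/2}P^S_{4Nh}f(x))$, the last display therefore equals
\[
P^S_{Nh}(b+c^S-\beta)(x)=P^S_{Nh}(c^S-c)(x).
\]
Since $|c^S-c|(x')\lesssim|x'-x|^\nu f(x')$, this is $\lesssim(Nh)^{\nu/2}P^S_{4Nh}f(x)$, and $(Nh)^{\nu/2}\le N^{-1/2}$. Finally, Gaussian decay gives $P^S_{4Nh}f(x)\lessapprox1+\av f_{\sqrt NR\theta}(x)$. Another application of Lemma \ref{lem:occ}(i) finishes the proof.
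\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We restore the index $n$. On $\Omega_n$, the delay in the definition of $Y$ costs $h\sup|\Delta|\le\theta$, and $|\sigma(X^n_{k_n(t)})-\sigma(Y_t)|\lessapprox\theta^\nu$. By Lemmas \ref{lem:high} and \ref{lem:low}, Proposition \ref{prop:stab} applies with $\beta=b^n+c$, mollification scale $\theta$, and $\eta$ a negative power of $n$. Since $V\lessapprox1$ and $|X^n-Y|\le2R\theta$ on $\Omega_n$, there is $\kappa_2>0$ with
\begin{equation}\label{prob}
\E\big[1\wedge\sup_t|X^n_t-\bar X^n_t|\big]\lesssim n^{-\kappa_2}.
\end{equation}

The proof of Proposition \ref{prop:U} works for random initial conditions and on shorter intervals. Apply it from time $t_j$, under $\PP(\cdot\,|B)$ with $B\in\F_{t_j}$ arbitrary. This gives $\E[\int_{t_j}^1\phi\,|\F_{t_j}]\lessapprox1$ almost surely. Also $\int_{t_j}^{t_{j+1}}\phi\le1$. Khasminskii's argument then shows that each moment of $\int_0^1\phi$ is $\lessapprox1$. By \eqref{decomp}, so is each moment of $\sup_t|X^n_t-x_0|$. The moments of $\sup_t|\bar X^n_t-x_0|$ are bounded uniformly in $n$, by \eqref{khas}. Now \eqref{prob} and the Cauchy--Schwarz inequality give \eqref{rate}.

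It remains to prove that $\bar X^n\to X$ in probability. Let $\beta=b+c$ with the limiting drift $b$, and let $f=|b^n+c-\beta_{1/n}|$. Then $\|f\|_q\lesssim1$, and $f\to0$ in $L^d_{\rm loc}$ as $n\to\infty$. For every $r>0$, Lemma \ref{lem:krylov} and H\"older's inequality give
\[
\E\int_0^1f(\bar X^n_t)\dd t\lesssim\|f\one_{B_r}\|_d+\PP\big(\sup_t|\bar X^n_t|\ge r\big)^{1-d/q}.
\]
So the left side tends to $0$. Apply Proposition \ref{prop:stab} with $Y=\bar X^n$ and $\ell=1/n$.
\end{proof}

\subsection{H\"older coefficients}\label{sec:hol}
We assume the hypotheses of Theorem \ref{thm:holder}(i). We use two standard facts about Young products; see \cite[Chapter 2]{BCD} for background. First, multiplication is continuous from $C^{\alpha'}\times C^{\alpha-1}$ to $C^{\alpha-1}$ when $\alpha'>1-\alpha$. Second,
\begin{equation}\label{young}
\|(f\nabla g)_\theta-f_\theta\nabla g_\theta\|_\infty\lesssim\theta^{2\alpha-1}\|f\|_{C^\alpha}\|g\|_{C^\alpha}.
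\end{equation}
For $g\in C^\alpha(\R^d;\R^d)$ put $\cD g=\frac12\sum_k\sigma^k\cdot\nabla g^k$. Thus $\cL u=\cD(\sigma^*\nabla u)+b\cdot\nabla u$.

\begin{lemma}\label{lem:schauder}
For large $\lambda$ and every $f\in C^{\alpha-1}$, the equation $\lambda u-\cL u=f$ has a solution $u\in C^{1+\alpha}$. Moreover $\|u\|_{C^1}\to0$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
We have $\cL u=\frac12\dv(a\nabla u)+\beta\cdot\nabla u$, where $a=\sigma\sigma^*$ and $\beta=b-\frac12\sum_k\sigma^k\dv\sigma^k\in C^{\alpha-1}$. The operator $1-\frac12\dv(a\nabla)$ has a bounded inverse from $C^{\alpha-1}$ to $C^{1+\alpha}$. This is the classical Schauder theory in divergence form: combine an exponentially weighted energy estimate with \cite[Theorem 8.32]{GT}. Rescaling space by $\sqrt\lambda$ gives, for $\lambda\ge1$ and $1-\alpha<\alpha'\le\alpha$,
\[
\|(\lambda-\tfrac12\dv a\nabla)^{-1}f\|_{C^{1+\alpha'}}\lesssim\lambda^{(\alpha'-\alpha)/2}\|f\|_{C^{\alpha-1}}.
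\]
Take $\alpha'<\alpha$. Since $\|\beta\cdot\nabla u\|_{C^{\alpha-1}}\lesssim\|u\|_{C^{1+\alpha'}}$, the contraction principle gives a solution which is small in $C^{1+\alpha'}$. The case $\alpha'=\alpha$ then shows that it belongs to $C^{1+\alpha}$.
\end{proof}

\begin{proposition}\label{prop:holder}
For every $g\in C^\alpha(\R^d;\R^d)$,
\[
\E\max_{j\le n}\Big|\int_0^{t_j}g(X^n_s)\cdot\dd W^n_s-\int_0^{t_j}g(X^n_{k_n(s)})\cdot\dd W_s-\int_0^{t_j}(\cD g)_\theta(X^n_{k_n(s)})\dd s\Big|\lessapprox\theta^{2\alpha-1}.
\]
The same holds on any bounded time interval.
\end{proposition}
\begin{proof}
Write $X=X^n$ and take $n$ large. The length of the time interval affects only the constants. The difference of the first two integrals is $h\sum_{i<j}\zeta_i$, where
\[
\zeta_i=\theta^{-1}\int_0^1[g(X_{t_i+sh})-g(X_{t_i})]\cdot\xi_i\dd s .
\]
Since $\E|\zeta_i|^2\lesssim\theta^{2\alpha-2}$, Doob's inequality lets us replace $\zeta_i$ by $\E[\zeta_i|\F_{t_i}]$ at a cost $O(\theta^\alpha)$.

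\emph{Step 1: straightening one step.} We claim that
\begin{equation}\label{onestep}
\big|\E[\zeta_i|\F_{t_i}]-\mathfrak m(X_{t_i})\big|\lessapprox\theta^{2\alpha-1},\qquad
\mathfrak m(x):=\theta^{-1}\int_0^1\E\big[g(x+s\theta\sigma_\theta(x)\xi)\cdot\xi\big]\dd s,
\end{equation}
where $\xi$ is a standard Gaussian vector. Condition on $\F_{t_i}$ and put $x=X_{t_i}$, $\xi=\xi_i$, $S=\sigma_\theta(x)$ and $\eta=\theta^\alpha$. The functions $\tilde\sigma=\sigma(x+\theta\,\cdot)$ and $\tilde g=g(x+\theta\,\cdot)$ have H\"older seminorms $\lesssim\eta$. The path $y_s=\theta^{-1}(X_{t_i+sh}-x)$ satisfies $\dot y=\tilde\sigma(y)\xi+O(\theta)$. We must show that, for each $s\in(0,1]$,
\begin{equation}\label{goal}
\big|\E\big[(\tilde g(y_s)-\tilde g(sS\xi))\cdot\xi\big]\big|\lessapprox\eta^2 .
\end{equation}
We may restrict to $|\xi|\le\log n$, where $|y_s-sS\xi|\lessapprox\eta$.

For $r\in[\theta,1]$, let $y^r(\xi)$ solve $\dot y^r=\tilde\sigma_r(y^r)\xi$ with $y^r_0=0$. This vector field has Lipschitz constant $\lessapprox\eta r^{\alpha-1}\le\theta^{2\alpha-1}$, which tends to $0$. Put $T(\xi)=s^{-1}S^{-1}y^r_s(\xi)$. Gr\"onwall's lemma gives
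\[
|y_s-y^r_s|\lessapprox\eta r^\alpha+\theta,\qquad|T(\xi)-\xi|\lessapprox\eta,\qquad|\nabla T-I|\lessapprox\eta r^{\alpha-1}.
\]
In particular $T$ is a diffeomorphism of $B_{\log n}$ onto a set containing $B_{(\log n)/2}$.

Let $f=\tilde g_{r/2}-\tilde g_r$, so that $|f|+r|\nabla f|\lesssim\eta r^\alpha$. Since $r\ge\theta$,
\[
|f(y_s)-f(y^r_s)|\lessapprox\eta r^{\alpha-1}(\eta r^\alpha+\theta)\le2\eta^2 .
\]
The change of variables $T$ in the Gaussian integral gives
\[
\big|\E\big[(f(sST(\xi))-f(sS\xi))\cdot\xi;\ |\xi|\le\log n\big]\big|\lessapprox\|f\|_\infty\,\eta r^{\alpha-1}\lesssim\eta^2r^{2\alpha-1}\le\eta^2 .
\]
So \eqref{goal} holds with $f$ in place of $\tilde g$. Now $\tilde g$ is the sum of $\tilde g_1$, of $O(\log n)$ such pieces with dyadic $r\in[\theta,1]$, and of a remainder bounded by $C\eta\theta^\alpha=C\eta^2$. For $\tilde g_1$ we use $|\nabla\tilde g_1|\lesssim\eta$ and $|y_s-sS\xi|\lessapprox\eta$. This proves \eqref{goal} and \eqref{onestep}.

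\emph{Step 2: the mean drift.} We claim that
\begin{equation}\label{divH}
\mathfrak m=(\cD g)_\theta+\dv H+O(\theta^{2\alpha-1}),\qquad\|\nabla^lH\|_\infty\lesssim\theta^{\alpha-l}\quad(l=0,1,2).
\end{equation}
For $S$ in a compact set of invertible matrices, put
\[
\mathcal H(x,S)=\int_0^1s\,S\,(P^S_{s^2h}g-g_\theta)(x)\dd s .
\]
The derivatives of the Gaussian kernel in $x$ and $S$ have mean zero. Hence $|\nabla_x^l\nabla_S^kP^S_{s^2h}g|\lesssim(s\theta)^{\alpha-l}$ when $l+k\ge1$. Integrating in $s$ gives $|\nabla_x^l\nabla_S^k\mathcal H|\lesssim\theta^{\alpha-l}$ for $0\le l,k\le2$. By Gaussian integration by parts,
\[
\mathfrak m(x)=(\dv_x\mathcal H)(x,\sigma_\theta(x))+\tfrac12\textstyle\sum_k\sigma^k_\theta\cdot\nabla g^k_\theta(x).
\]
Take $H(x)=\mathcal H(x,\sigma_\theta(x))$. Then \eqref{divH} follows from \eqref{young}, the chain rule and the bounds $|\nabla^l\sigma_\theta|\lesssim\theta^{\alpha-l}$, $l=1,2$.

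\emph{Step 3: the divergence averages out.} It remains to show that
\[
\E\max_j\Big|h\sum_{i<j}\dv H(X_{t_i})\Big|\lessapprox\theta^{2\alpha-1}.
\]
We freeze the coefficient over a short time, as in Fournier and Printems \cite{FP}. Let $f^\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood--Paley blocks of $\dv H$. By \eqref{divH},
\[
\|f^\lambda\|_\infty+\lambda^{-1}\|\nabla f^\lambda\|_\infty\lesssim\frac{\theta^\alpha\lambda}{1+\lambda^2h}.
\]
The blocks with $\lambda\le\theta^{\alpha-1}$ or $\lambda\ge n^2$ have total size $O(\theta^{2\alpha-1})$. There are $O(\log n)$ other blocks. For one of them, let $N=\lceil(1+n\lambda^{-2})\log^2n\rceil$ and $\tau=Nh$. Then
\[
h\le\tau\lessapprox\theta^{2-2\alpha},\qquad\|\nabla f^\lambda\|_\infty\lessapprox\theta^\alpha/\tau,\qquad\sqrt\tau\,\|f^\lambda\|_\infty\lessapprox\theta^\alpha .
\]
By the last bound and Lemma \ref{lem:lag}, we may drop the first $N$ terms and replace the others by their conditional means given $\F_{t_{i-N}}$.

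In \eqref{decomp} we now have $\|\Delta_t\|_{L^2_\omega}\lesssim\theta^{\alpha-1}$. So the increments of $X$ over times at most $\tau$ are $\lessapprox\tau^{1/2}$ in $L^2_\omega$. With $\tilde X=X_{t_{i-N}}+\sigma(X_{t_{i-N}})(W_{t_i}-W_{t_{i-N}})$, It\^o's isometry then gives
\[
\E|X_{t_i}-\tilde X|\lessapprox\tau\theta^{\alpha-1}+\tau^{(1+\alpha)/2}\le2\tau\theta^{\alpha-1}.
\]
Hence $\E|f^\lambda(X_{t_i})-f^\lambda(\tilde X)|\lessapprox\theta^{2\alpha-1}$. Finally, $f^\lambda$ has its spectrum in an annulus of radius $\lambda$, so
\[
|\E[f^\lambda(\tilde X)|\F_{t_{i-N}}]|\lesssim e^{-\lambda^2\tau/C}\|f^\lambda\|_\infty .
\]
This is negligible because $\lambda^2\tau\ge\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}(i)]
We begin with uniqueness. Let $X$ be a martingale solution with natural filtration $(\F^X_s)$, let $f\in C^\alpha$, and let $u$ be given by Lemma \ref{lem:schauder}. Then
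\[
\E\Big[\int_0^\infty e^{-\lambda t}f(X_{s+t})\dd t\,\Big|\,\F^X_s\Big]=u(X_s)
\]
for all large $\lambda$. By uniqueness of Laplace transforms and induction, this determines the finite-dimensional distributions of $X$.

Next apply Lemma \ref{lem:schauder} to $f=b+c\in C^{\alpha-1}$, with $\lambda$ so large that $\|\nabla u\|_\infty\le1/2$. The map $\Phi=\mathrm{id}+u$ is bi-Lipschitz and $\cL\Phi=\lambda u$.

Let $\psi$ be a component of $\Phi$ or a test function of the martingale problem, and let $g=\sigma^*\nabla\psi$. Both $g$ and $\cD g=\cL\psi-b\cdot\nabla\psi$ belong to $C^\alpha$. The ordinary chain rule and Proposition \ref{prop:holder} give
\[
\psi(X^n_t)=\psi(x_0)+\int_0^t\cL\psi(X^n_s)\dd s+\int_0^tg(X^n_{k_n(s)})\cdot\dd W_s+o(1),
\]
where the supremum of the error over any bounded interval tends to $0$ in $L^1_\omega$. Both integrands are bounded. Taking the components of $\Phi$ shows that $\Phi(X^n)$, and hence $X^n$, is tight. Taking test functions, and noting that $X^n|_{[0,s]}$ is $\F_{s+h}$-measurable, shows that every limit point is a martingale solution.
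\end{proof}

\subsection{Counterexamples}\label{sec:ex}
We denote coordinates by $x^{(1)},\dots,x^{(d)}$. The first example uses a small open set containing a dense family of hyperplanes. Sets of this kind are familiar from Preiss's work on differentiability of Lipschitz functions \cite{Pr}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) A \emph{hyperplane of level $i$} is a set $\{x^{(2)}-ax^{(1)}=z\}$ with
\[
a\in i^{-1}2^{-i/2}\mathbb Z\cap[-i,i],\qquad z\in i^{-1}2^{-i}\mathbb Z .
\]
Let $O_i$ be the set of points of the open ball $B_{i+1}$ at distance less than $2^{1-i\gamma}$ from such a hyperplane. At most $Ci^52^{3i/2}$ of these hyperplanes meet $B_{i+2}$. Hence $|O_i|\lesssim i^{d+4}2^{-i(\gamma-3/2)}$, and $O=\bigcup_{i\ge i_0}O_i$ has arbitrarily small measure when $i_0$ is large.

Let $2^i\le n<2^{i+1}$ with $i\ge i_0$. Then $b^n=\chi e_2$, where $0\le\chi\le1$ and $\chi=1$ at each point of $B_i$ lying on a hyperplane of level $i$. We work on the event $\sup_t|W_t|\le i-2$. Its probability tends to $1$, and on it $X^n$ stays in $B_i$.

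Call step $j$ \emph{regular} if $|\xi_j^{(1)}|\le\sqrt i$ and $|\xi_j^{(2)}|+1\le(i-1)|\xi_j^{(1)}|$. This also has probability tending to $1$. In a regular step, the function $\omega(a)=\theta^{-1}(\xi_j^{(2)}-a\xi_j^{(1)})$ takes the value $-1$ at some point of $[1-i,i-1]$. It changes by at most $2/\sqrt i$ between consecutive slopes of level $i$. So there is a slope $a$ of level $i$ with
\[
-1<\omega(a)\le-1+2/\sqrt i .
\]
During this step, $u=X^{n,(2)}-aX^{n,(1)}$ satisfies $\dot u=\omega(a)+\chi(X^n)$. This is positive whenever $u\in i^{-1}2^{-i}\mathbb Z$. So $u$ cannot cross these values downwards, and $u_{t_{j+1}}-u_{t_j}\ge-2h/i$. Therefore
\[
\fint_{t_j}^{t_{j+1}}\chi(X^n_t)\dd t\ge1-\frac2{\sqrt i}-\frac2i .
\]
It follows that $\E\int_0^1(1-\chi(X^n_t))\dd t\to0$, and hence $X^n_t\to W_t+te_2$ uniformly in probability.

For the solution of \eqref{sde}, Lemma \ref{lem:krylov} gives $\E|X_1-W_1|=\E\int_0^1\one_O(X_t)\dd t\lesssim|O|^{1/d}$. This is less than $1$ if $|O|$ is small.

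(ii) Choose $a$ with $1/(2\gamma)<a<d/p$, and let $b(x)=-x|x|^{-1-a}\one_{\{|x|<1\}}$. Then $b\in L^p(\R^d)$. Put $\eps=n^{-\gamma}$. If $|x|=2\eps$ and $|y|\le\eps$, then $(x-y)\cdot x\ge2\eps^2$. Hence, for large $n$,
\[
b^n(x)\cdot x/|x|\le-3^{-1-a}n^{a\gamma}\qquad\text{when }|x|=2\eps .
\]
With probability tending to $1$ we have $\sup_t|\dot W^n_t|\le\sqrt n\log n=o(n^{a\gamma})$. On that event $X^n$ never leaves $B_{2\eps}$.
\end{proof}

\begin{remark}
The proof of (i) uses only that $0\le\chi\le1$ and that $\chi=1$ near the hyperplanes. It applies equally to any finer mollification, and to Filippov solutions of \eqref{ode} with the unmollified drift.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:holder}(ii)]
For integers with $\lambda_1\ge4$ and $\lambda_{i+1}\ge4\lambda_i$, define functions of $x=x^{(1)}$ by
\[
\varphi=\sum_i\lambda_i^{-1/2}\sin(\lambda_ix),\qquad\Gamma=2+\sum_i\lambda_i^{-1/2}\cos(\lambda_ix).
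\]
Both belong to $C^{1/2}$, and $1\le\Gamma\le3$. Let
\[
\sigma=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\Gamma\sin\varphi&\Gamma\cos\varphi\end{pmatrix}\oplus I_{d-2}.
\]
Let $\varphi_{[k]},\Gamma_{[k]},\sigma_{[k]}$ be the smooth functions obtained by keeping the terms with $i\le k$. Let $Z^k$ solve \eqref{sde} with coefficients $(0,\sigma_{[k]})$. Its It\^o drift is $-\frac12\Gamma_{[k]}\varphi_{[k]}'e_2$, and its first coordinate is a Brownian motion. We have
\[
\Gamma_{[k]}\varphi'_{[k]}-\Gamma_{[k-1]}\varphi'_{[k-1]}-\tfrac12=\tfrac12\cos(2\lambda_kx)+\big(\lambda_k^{1/2}\Gamma_{[k-1]}+\lambda_k^{-1/2}\varphi'_{[k-1]}\big)\cos(\lambda_kx).
\]
If $\lambda_k$ is large given the earlier frequencies, the right side is the second derivative of a function with $C^1$ norm at most $2^{-k}$. Then $\Gamma_{[k]}\varphi'_{[k]}=k/2+w_k''$ with $\|w_k\|_{C^1}\le1$. It\^o's formula for $w_k$ shows that $Z^{k,(2)}_1+k/4$ is bounded in $L^2_\omega$, uniformly in $k$.

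We now choose the parameters inductively. Given $\lambda_1,\dots,\lambda_k$, the classical Wong--Zakai theorem \cite{IW} provides $n_k>n_{k-1}$ such that the solution $\tilde X$ of \eqref{ode}, with $n=n_k$ and coefficient $\sigma_{[k]}$, satisfies $\PP(|\tilde X_1-Z^k_1|>1)\le1/k$. Let $\Lambda$ be the length of the path $W^{n_k}$ on $[0,1]$. By Gr\"onwall's lemma, every solution $X^{n_k}$ with coefficient $\sigma$ satisfies
\[
|X^{n_k}_1-\tilde X_1|\le\|\sigma-\sigma_{[k]}\|_\infty\,\Lambda\exp\big(\|\nabla\sigma_{[k]}\|_\infty\Lambda\big).
\]
Since $\|\sigma-\sigma_{[k]}\|_\infty\lesssim\lambda_{k+1}^{-1/2}$, we can take $\lambda_{k+1}$ so large that the right side exceeds $1$ with probability at most $1/k$. Then $X^{n_k,(2)}_1\to-\infty$ in probability, so the sequence $X^n$ is not tight.
\end{proof}

\end{document}
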